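\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\we}{\omega^{\mathrm e}}
\newcommand{\wo}{\omega^{\mathrm o}}

\begin{document}

\title{Hermitian Matrix Models for the Ramond Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve supereigenvalue models with any number of Ramond punctures at finite $N$, in terms of two Hermitian matrix models. For the usual Ramond model the two combine into one $2N\times2N$ Hermitian model with even potential, which gives the missing Ramond analogue of Becker's formula. This proves the $1/N$ expansion on which the known recursion for the model was conditional, and shows that its coefficients count maps. It also shows that the ordinary Eynard--Orantin recursion, on a double cover of the Ramond spectral curve, computes every correlation function, including the fermionic ones. The expansion and the recursion extend to convergent integrals with convex potential. We also prove the formal $1/N$ expansion for arbitrarily many punctures.
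\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correlation functions of a Hermitian matrix model expand in powers of $1/N^2$, the coefficients count maps \cite{BIZ}, and the Eynard--Orantin topological recursion computes them from a spectral curve \cite{EO,Eynard}. Supereigenvalue models \cite{AIMZ} are integrals over even and odd variables in which the Virasoro constraints of the matrix model are promoted to super Virasoro constraints. They are not defined by matrix integrals, so none of these three properties comes for free. In the Neveu--Schwarz (NS) sector all three follow from Becker's formula \cite{BB,McA}, which expresses the free energy through that of a Hermitian model; see \cite{BO}.

The Ramond model was constructed in \cite{C}. Osuga \cite{O} showed that its free energy is quadratic in the Grassmann couplings, and obtained a recursion for its correlation functions on a curve with one regular and one irregular ramification point. No analogue of Becker's formula was available, and the recursion \cite[Theorem 5.2]{O} rests on the hypothesis that a $1/N$ expansion exists \cite[Assumption 2.5]{O}. Later, a $W$-representation of the partition function was found \cite{CWWZ}, and the recursion was incorporated into the $\mathcal N=1$ super topological recursion \cite{BO2}. Among the examples of \cite{BO2}, the Ramond model is singled out as the one for which the ordinary recursion does not suffice. Further developments of the supersymmetric formalism are in \cite{AKOO,HH}. To our knowledge, both the hypothesis and the relation to matrix models have remained open.

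We settle both. Let $F^H$ be the free energy of the $2N\times2N$ Hermitian model with potential $V(\lambda^2)+\sum_k\tilde g_k\lambda^{2k+1}$. We prove that, for every $N$, the Ramond free energy is
\begin{equation}\label{becker}
\cF=\Bigl(1-\sum_{k\geq0,\,l\geq1}(1+\delta_{k,0})\,\xi_k\xi_l\,\frac{\partial^2}{\partial\tilde g_k\,\partial\tilde g_{l-1}}\Bigr)F^H\Big|_{\tilde g=0}+\text{const}.
\end{equation}
The $1/N$ expansion and an interpretation in terms of maps follow. The supersymmetric recursion turns out to be the ordinary one, split into even and odd parts under $\lambda\mapsto-\lambda$, and this explains why there are no poles at the irregular ramification point. These consequences are collected in Theorem~\ref{thm:main}. We obtain \eqref{becker} from an exact solution of models with any number of Ramond punctures and any integration measure (Theorem~\ref{thm:exact}). That solution also gives their $1/N$ expansion (Theorem~\ref{thm:many}).

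Several ingredients are known. At $\xi=0$ our integrand is a Pfaffian quantum Hall wave function with quasiholes \cite{NW}, and the $\xi=0$ part of Theorem~\ref{thm:exact} is equivalent to its description as a symmetrized product of two Laughlin functions \cite{CGT}. The reduction to a Gaussian Grassmann integral is the truncation argument of \cite{McA,O}. The splitting of an even Hermitian ensemble into two ensembles is classical; see \cite{EL,For}. Finally, it was noticed in \cite[Section 6]{O} that the two planar bidifferentials are the even and odd parts of a Bergman kernel on a double cover. The main new step is a closed formula for the inverse of the antisymmetric matrix that governs the Grassmann couplings (Lemma~\ref{lem:inverse}).

Section~\ref{sec:models} defines and solves the models. Section~\ref{sec:becker} proves \eqref{becker}, Section~\ref{sec:largeN} treats the $1/N$ expansion, and Section~\ref{sec:recursion} the recursion. Open problems are listed in Section~\ref{sec:discussion}.

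\section{Supereigenvalue Models with Ramond Punctures}\label{sec:models}

As in \cite{O}, the number of eigenvalues is even and there is no $\beta$-deformation. We write $\hbar=t/N$ throughout.

\subsection{Definitions}

Let $\mathcal A$ be a commutative $\mathbb Q$-algebra containing $\hbar^{\pm1}$, and let $\mu:\mathcal A[x]\to\mathcal A$ be a linear functional, written $\int\cdot\,d\mu$. Choose $P,Q\in\mathcal A[x]$ and Grassmann couplings $\xi_l$, and put
\begin{equation}
s(x,y)=\frac{P(x)Q(y)+Q(x)P(y)}2,\qquad\Psi(x)=\sum_{l\geq0}\xi_lx^l .
\end{equation}

\begin{definition}
The partition function attached to $(\mu,P,Q)$ is
\begin{equation}\label{Z}
\cZ=\int\prod_{i=1}^{2N}d\mu(x_i)\int d\theta\;\Delta(x,\theta)\,e^{-\frac1\hbar\sum_i\Psi(x_i)\theta_i},\qquad
\Delta(x,\theta)=\prod_{i<j}\bigl(x_i-x_j-s(x_i,x_j)\theta_i\theta_j\bigr),
\end{equation}
where $\int d\theta\,\theta_1\cdots\theta_{2N}=1$. The free energy $\cF=\log\cZ$ is taken up to an additive constant. A superscript $(a)$ denotes the part of degree $a$ in the $\xi_l$.
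\end{definition}

The coefficient of each monomial in the $\xi_l$ is the integral of a polynomial, so \eqref{Z} covers formal and convergent integrals alike. The measures of interest are
\begin{equation}\label{mu}
d\mu=\Pi(x)^{-1/2}e^{-V(x)/\hbar}\,dx,\qquad\Pi=PQ .
\end{equation}
Three cases are in the literature.
\begin{itemize}
\item $P=Q=1$ is the NS model.
\item $P=1$, $Q=x$ on $(0,\infty)$ is the model of \cite{C,O}, which we call \emph{the Ramond model}. With $x=\lambda^2$, the measure $\mu$ is the image of $e^{-V(\lambda^2)/\hbar}d\lambda$ on $\mathbb R$. We normalize $V(x)=x+\sum_kg_kx^k$, as in the loop equations of \cite{O}.
\item $P=x$, $Q=x_0-x$ gives the interaction $\Delta$ of the Ramond-R model of \cite{C}, after each $\theta_i$ is rescaled by $\Pi(x_i)^{1/2}$.
\end{itemize}

\subsubsection{Super Virasoro Constraints}

The odd vector field $\partial_\theta-\Pi(x)\theta\partial_x$ squares to $-\Pi(x)\partial_x$. The superconformal structure that it defines therefore has Ramond punctures at the simple zeros of $\Pi$. In the Ramond model there is a second puncture at infinity. For the measure \eqref{mu} and every polynomial $f$ we have the Ward identity
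\begin{equation}\label{ward}
\Bigl\langle\sum_{i,j}\theta_i\,r_f(x_i,x_j)+\frac1\hbar\sum_if(x_i)\bigl(\Pi(x_i)V'(x_i)\theta_i+\Psi(x_i)\bigr)\Bigr\rangle=0,
\end{equation}
where $r_f(x,y)=\bigl(f(y)s(x,y)-f(x)\Pi(x)\bigr)/(x-y)$ is a polynomial. For the Ramond model and $f=x^m$ this is the constraint $G_m\cZ=0$ of \cite{C}. The derivation is in Appendix~\ref{sec:ward}. The identity motivates the definition and is not used below.

\subsection{Exact Solution}

For a functional $\nu$, let $H=(\nu(x^{j+k}))_{0\leq j,k<N}$ and $D_N(\nu)=\det H$. By Heine's formula,
\[
N!\,D_N(\nu)=\int\prod_{i=1}^Nd\nu(x_i)\prod_{i<j}(x_i-x_j)^2,
\]
so $D_N(\nu)$ is a constant multiple of the partition function of an $N\times N$ Hermitian model. If $D_N(\nu)$ is invertible, the Christoffel--Darboux kernel $K(x,y)=\sum_{j,k}(H^{-1})_{jk}x^jy^k$ is symmetric and satisfies
\begin{equation}\label{repr}
\int K(x,y)\,r(x)\,d\nu(x)=r(y)\qquad(\deg r<N).
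\end{equation}

\begin{theorem}\label{thm:exact}
Let $\mu_1=P\mu$ and $\mu_2=Q\mu$. Suppose that $D_N(\mu_1)$ and $D_N(\mu_2)$ are invertible, and let $K_1,K_2$ be the corresponding kernels. Then
\begin{gather}
\cZ=\frac{(2N)!}{(-2)^N}\,D_N(\mu_1)\,D_N(\mu_2)\,\exp\Bigl(\frac1{\hbar^2}\sum_{k,l\geq0}\xi_k\xi_l\,I_{k,l}\Bigr),\label{exact}\\
I_{k,l}=\iint x^ky^l\,(x-y)K_1(x,y)K_2(x,y)\,d\mu(x)\,d\mu(y).\label{I}
\end{gather}
\end{theorem}

For polynomials $p,q$, the Bezoutian
\[
\Bez(p,q)(x,y)=\frac{p(x)q(y)-q(x)p(y)}{x-y}
\]
is a symmetric polynomial, of degree less than $\max(\deg p,\deg q)$ in each variable. Define an antisymmetric form and its matrix by
\begin{equation}
[p,q]=\iint\Bez(p,q)(x,y)\,d\mu_1(x)\,d\mu_2(y),\qquad A_{jk}=[x^j,x^k]\quad(0\leq j,k<2N).
\end{equation}
By the symmetry of the Bezoutian, $d\mu_1(x)d\mu_2(y)$ may be replaced here by $s(x,y)d\mu(x)d\mu(y)$. The theorem follows from two lemmas.

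\begin{lemma}\label{lem:gauss}
Let $\zeta_j=\hbar^{-1}\int x^j\Psi(x)\,d\mu(x)$. If $A$ is invertible, then
\[
\cZ=(2N)!\,2^{-N}\Pf(A)\,\exp(-\zeta^TA^{-1}\zeta).
\]
\end{lemma}

\begin{proof}
Put $\Delta_0=\prod_{i<j}(x_i-x_j)$. The integrand of \eqref{Z} is
\begin{equation}\label{integrand}
\Delta_0\prod_{i<j}\Bigl(1-\frac{s(x_i,x_j)}{x_i-x_j}\theta_i\theta_j\Bigr)\prod_i\Bigl(1-\frac1\hbar\Psi(x_i)\theta_i\Bigr).
\end{equation}
Introduce Grassmann variables $\chi_0,\dots,\chi_{2N-1}$ and $\chi(x)=\sum_j\chi_jx^j$. By the Vandermonde formula,
\[
\chi(x_1)\cdots\chi(x_{2N})=(-1)^N\Delta_0\,\chi_0\cdots\chi_{2N-1}.
\]
We may therefore drop $\Delta_0$ from \eqref{integrand}, substitute $\chi(x_i)$ for $\theta_i$, and replace $\int d\theta$ by $(-1)^N\int d\chi$.

The part of top degree in $\chi$ is a sum over partitions of $\{1,\dots,2N\}$ into singletons and pairs. These contribute the commuting factors
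\[
e_1(x_i)=-\frac1\hbar\Psi(x_i)\chi(x_i),\qquad e_2(x_i,x_j)=-s(x_i,x_j)\frac{\chi(x_i)\chi(x_j)}{x_i-x_j}.
\]
Here $e_2$ is a symmetric polynomial, because $\chi(x)\chi(y)=\frac12\sum_{j,k}\chi_j\chi_k(x^jy^k-x^ky^j)$. The $\mu$-integrals of the two factors are $\bar e_1=-\zeta^T\chi$ and $\bar e_2=-\frac12\chi^TA\chi$. There are $(2N)!/(2^mm!(2N-2m)!)$ partitions with $m$ pairs, so
\[
\cZ=(-1)^N(2N)!\int d\chi\,e^{\bar e_1+\bar e_2/2}=(-1)^N(2N)!\int d\chi\,e^{-\frac14\chi^TA\chi-\zeta^T\chi}.
\]
The shift $\chi\mapsto\chi+2A^{-1}\zeta$ shows that the last integral is $\Pf(-A/2)\exp(-\zeta^TA^{-1}\zeta)$.
\end{proof}

\begin{lemma}\label{lem:inverse}
We have $\Pf(A)=(-1)^ND_N(\mu_1)D_N(\mu_2)$. If this is invertible, then
\begin{equation}\label{inverse}
\sum_{j,k}(A^{-1})_{jk}\,x^jy^k=-(x-y)K_1(x,y)K_2(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Both claims come from the product rule
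\begin{equation}\label{leibniz}
\Bez(pq,\tilde p\tilde q)(x,y)=p(x)\tilde p(y)\Bez(q,\tilde q)(x,y)+\tilde q(x)q(y)\Bez(p,\tilde p)(x,y),
\end{equation}
which is checked by multiplying by $x-y$.

\emph{The Pfaffian.} The claim is a polynomial identity in the moments of $\mu_1$ and $\mu_2$, so we may take these to be independent indeterminates. Then $\mu_1,\mu_2$ have monic orthogonal polynomials $p_k,q_k$, with squared norms $\kappa_k,\kappa_k'$. Moreover $D_N(\mu_1)=\prod_{k<N}\kappa_k$ and $D_N(\mu_2)=\prod_{k<N}\kappa'_k$.

Apply \eqref{leibniz} with $p=p_k$, $q=q_k$ and monomials $\tilde p,\tilde q$, where $\deg\tilde q\leq k$. The first term is killed by $\int d\mu_1(x)$, since $\Bez(q_k,\tilde q)$ has degree less than $k$ in $x$. If $\deg\tilde p\leq k$, the second term is killed by $\int d\mu_2(y)$ for the same reason. If $\tilde p=x^{k+1}$, then $\Bez(p_k,\tilde p)=-p_k(x)y^k+\cdots$, where the dots have lower degree in $y$. Hence
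\[
[p_kq_k,x^j]=0\quad(j\leq2k),\qquad[p_kq_k,x^{2k+1}]=-\kappa_k\kappa_k' .
\]
The basis $p_0q_0,\,x,\,p_1q_1,\,x^3,\dots,p_{N-1}q_{N-1},\,x^{2N-1}$ is unitriangular with respect to the monomials. In it, the row of $p_{N-1}q_{N-1}$ is zero except for its last entry. Induction on $N$ gives $\Pf(A)=\prod_{k<N}(-\kappa_k\kappa'_k)$.

\emph{The inverse.} Let $z$ be a parameter. Apply \eqref{leibniz} with
\[
p(x)=(x-z)K_1(x,z),\qquad q(x)=K_2(x,z),\qquad\deg\tilde p\leq N,\qquad\deg\tilde q\leq N-1 .
\]
The polynomial $(x-z)\Bez(q,\tilde q)(x,y)$ has degree less than $N$ in $x$ and vanishes at $x=z$. By \eqref{repr}, the first term is again killed by $\int d\mu_1(x)$.

In the second term, $\Bez(p,\tilde p)$ has degree less than $N$ in $y$, so integrating against $q(y)d\mu_2(y)$ sets $y=z$. As $p(z)=0$, we have $\Bez(p,\tilde p)(x,z)=K_1(x,z)\tilde p(z)$. Integrating this against $\tilde q(x)d\mu_1(x)$ gives
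\[
[pq,\tilde p\tilde q]=\tilde p(z)\tilde q(z).
\]
Every monomial of degree less than $2N$ is such a product $\tilde p\tilde q$. So the coefficient matrix $L$ of $(x-z)K_1(x,z)K_2(x,z)=\sum L_{jk}x^jz^k$ satisfies $L^TA=1$. Since $L^T=-L$, this is \eqref{inverse}.
\end{proof}

Substituting Lemma~\ref{lem:inverse} into Lemma~\ref{lem:gauss} proves Theorem~\ref{thm:exact}.

\begin{remark}
No condition on the support of $\mu$ was used. The theorem applies to potentials with several cuts and to linear combinations of contours, provided that all eigenvalues are integrated against the same functional.
\end{remark}

\section{Becker's Formula in the Ramond Sector}\label{sec:becker}

\subsection{The Even Hermitian Model}

We now take $P=1$ and $Q=x$. Put $U(\lambda)=V(\lambda^2)$, and let $w$ be the even functional $e^{-U(\lambda)/\hbar}d\lambda$, formal or convergent. Then $\mu$ is the image of $w$ under $x=\lambda^2$, and $\mu_1=\mu$, $\mu_2=x\mu$. The determinants $D_N(\mu_1)$ and $D_N(\mu_2)$ are positive in the convergent case. In the formal case they have invertible constant terms.

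Let $\langle\,\cdot\,\rangle_c$ denote joint cumulants in the $2N\times2N$ Hermitian model with weight $e^{-\Tr U(M)/\hbar}$. With formal couplings $\tilde g_k$, set
\begin{gather*}
F^H=\log D_{2N}\bigl(e^{-\sum_k\tilde g_k\lambda^{2k+1}/\hbar}\,w\bigr),\\
C_{k,l}=\hbar^2\frac{\partial^2F^H}{\partial\tilde g_k\partial\tilde g_l}\Big|_{\tilde g=0}=\langle\Tr M^{2k+1}\,\Tr M^{2l+1}\rangle_c .
\end{gather*}
We use the convention $C_{-1,l}=C_{k,-1}=0$.

\begin{theorem}\label{thm:becker}
Formula \eqref{becker} holds for every $N$. Equivalently, $\cF^{(0)}=F^H|_{\tilde g=0}$ up to a constant, $\cF=\cF^{(0)}+\cF^{(2)}$, and
\begin{equation}\label{F2}
\cF^{(2)}=-\frac1{2\hbar^2}\sum_{k,l\geq0}(1+\delta_{k,0})(1+\delta_{l,0})\,\xi_k\xi_l\,\bigl(C_{k,l-1}-C_{k-1,l}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The odd moments of $w$ vanish. If the monomials are sorted by parity, the $2N\times2N$ Hankel matrix of $w$ becomes block diagonal, and its blocks are the Hankel matrices of $\mu$ and $x\mu$. Its determinant and its kernel $K_H$ are therefore
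\begin{equation}\label{split}
D_{2N}(w)=D_N(\mu_1)D_N(\mu_2),\qquad K_H(\lambda,\lambda')=K_1(\lambda^2,\lambda'^2)+\lambda\lambda'K_2(\lambda^2,\lambda'^2).
\end{equation}
With \eqref{exact}, the first identity gives the claim for $\cF^{(0)}$.

Differentiating the logarithm of the Hankel determinant twice gives
\[
C_{k,l}=m_{k+l+1}-\iint\lambda^{2k+1}\lambda'^{\,2l+1}K_H(\lambda,\lambda')^2\,dw(\lambda)\,dw(\lambda'),\qquad m_j=\int\lambda^{2j}K_H(\lambda,\lambda)\,dw .
\]
By parity, only the cross term of $K_H^2$ contributes. In terms of $S_{k,l}=\iint x^ky^lK_1K_2\,d\mu\,d\mu$ we thus have
\begin{equation}\label{CS}
C_{k,l}=m_{k+l+1}-2S_{k+1,l+1},\qquad I_{k,l}=S_{k+1,l}-S_{k,l+1}\qquad(k,l\geq0).
\end{equation}
For $k,l\geq1$ this gives $I_{k,l}=-\frac12(C_{k,l-1}-C_{k-1,l})$.

The zero mode needs one more relation. Applying \eqref{repr} in the variable $x$, first for $\mu_2$ and then for $\mu_1$, we find
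\[
S_{1,l}=\int y^lK_1(y,y)\,d\mu(y),\qquad S_{0,l+1}=\int y^{l+1}K_2(y,y)\,d\mu(y).
\]
Their sum is $m_l$ by \eqref{split}. Hence $I_{0,l}=2S_{1,l}-m_l=-C_{0,l-1}$ for $l\geq1$. As $I$ is antisymmetric, \eqref{F2} follows. The two terms in \eqref{F2} contribute equally, because $C$ is symmetric and $\xi_k\xi_l$ is antisymmetric. This gives \eqref{becker}.
\end{proof}

\begin{remark}
The theorem can be compared with published values. Let $\Theta_k=\sum_i\theta_ix_i^k$. At $\xi=0$, formula \eqref{F2} says that $\langle\Theta_k\Theta_l\rangle=(1+\delta_{k,0})(1+\delta_{l,0})(C_{k,l-1}-C_{k-1,l})$. For $V=x$ and $n=2N$, Wick's theorem gives
\[
C_{0,0}=\tfrac\hbar2n,\quad C_{0,1}=\tfrac{3\hbar^2}4n^2,\quad C_{0,2}=\tfrac{\hbar^3}8(10n^3+5n),\quad C_{1,1}=\tfrac{\hbar^3}8(12n^3+3n).
\]
Therefore
\[
\langle\Theta_0\Theta_1\rangle=\hbar n,\quad\langle\Theta_0\Theta_2\rangle=\tfrac{3\hbar^2}2n^2,\quad\langle\Theta_0\Theta_3\rangle=\tfrac{\hbar^3}4(10n^3+5n),\quad\langle\Theta_1\Theta_2\rangle=\tfrac{\hbar^3}4(n^3-n).
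\]
These agree with the values obtained from the $W$-representation in \cite[(38), (40), (41)]{CWWZ} at $\beta=1$.
\end{remark}

\subsection{Correlation Functions}

We use the loop insertion operators of \cite{O}, with odd derivatives acting from the left:
\[
\frac\partial{\partial V(x)}=-\sum_{k\geq0}\frac1{x^{k+1}}\frac\partial{\partial g_k},\qquad
\frac\partial{\partial\Psi(X)}=-\sum_{l\geq0}\frac1{(1+\delta_{l,0})X^{l+1}}\frac\partial{\partial\xi_l}.
\]
In the convergent case, $\partial/\partial g_k$ refers to a formal perturbation of $V$. For $J=(x_1,\dots,x_n)$, the correlation functions are
\[
\cW_{n|m}(J|X_1,\dots,X_m)=\hbar^{n+m}\prod_{i=1}^n\frac\partial{\partial V(x_i)}\;\frac\partial{\partial\Psi(X_1)}\cdots\frac\partial{\partial\Psi(X_m)}\,\cF .
\]
On the Hermitian side we introduce the series
\[
\mathsf E(x)=\Tr\frac1{x-M^2},\qquad\mathsf O(x)=\Tr\frac M{x-M^2}.
\]
The symbol $[X^{-1}]$ extracts the coefficient of $X^{-1}$ in the expansion at infinity.

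\begin{proposition}\label{prop:corr}
For every $N$, the correlation functions that do not vanish identically are
\begin{align}
\cW^{(0)}_{n|0}(J|)&=\langle\mathsf E(x_1)\cdots\mathsf E(x_n)\rangle_c,\label{W0}\\
\cW^{(0)}_{n|2}(J|X,Y)&=\frac{X-Y}{XY}\,\langle\mathsf O(X)\mathsf O(Y)\mathsf E(x_1)\cdots\mathsf E(x_n)\rangle_c,\label{W2}\\
\cW^{(1)}_{n|1}(J|X)&=\frac1\hbar\,[Y^{-1}]\,(\Psi(Y)+\xi_0)\,\cW^{(0)}_{n|2}(J|X,Y),\label{W1}\\
\cW^{(2)}_{n|0}(J|)&=-\frac1{2\hbar}\,[X^{-1}]\,(\Psi(X)+\xi_0)\,\cW^{(1)}_{n|1}(J|X).\label{Wxi2}
\end{align}
\end{proposition}

\begin{proof}
The operator $\hbar\,\partial/\partial V(x)$ inserts $\mathsf E(x)$ into a Hermitian cumulant. This proves \eqref{W0} and reduces the other formulas to $n=0$. The factors $1+\delta_{k,0}$ in \eqref{F2} cancel those of the fermionic insertion operator, so
\[
\cW^{(0)}_{0|2}(|X,Y)=\sum_{k,l\geq0}\frac{C_{k,l-1}-C_{k-1,l}}{X^{k+1}Y^{l+1}}=\Bigl(\frac1Y-\frac1X\Bigr)\langle\mathsf O(X)\mathsf O(Y)\rangle_c .
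\]
Pairing with $\Psi+\xi_0=\sum_l(1+\delta_{l,0})\xi_lY^l$ restores these factors, as in \cite[Section 3.1]{O}. Comparison with \eqref{F2} and its first derivative then gives \eqref{W1} and \eqref{Wxi2}.
\end{proof}

\section{Large $N$ Expansion}\label{sec:largeN}

In this section the models are formal, and $\cF$ is normalized to vanish when all formal variables do. We set $g_0=0$, since $g_0$ only adds $-2tg_0/\hbar^2$ to $\cF$.

\subsection{The Ramond Model}

Give a connected map $\mathfrak m$ the weight $\mathrm{wt}(\mathfrak m)$ with a factor $2t$ for each vertex, $1/2$ for each edge, and $-2kg_k$ for each unmarked face of degree $2k$. Let $\mathbb M_g$ be the set of connected maps of genus $g$, with at least one edge, whose faces all have even degree. Let $\mathbb M_g(p,q)$ be the set of connected maps of genus $g$ with two marked, rooted faces of degrees $p$ and $q$, all other faces having even degree.

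\begin{theorem}\label{thm:maps}
The free energy of the formal Ramond model is $\cF=\sum_{g\geq0}\hbar^{2g-2}\cF_g$, where
\begin{equation}\label{maps}
\cF_g=\sum_{\mathfrak m\in\mathbb M_g}\frac{\mathrm{wt}(\mathfrak m)}{|\mathrm{Aut}\,\mathfrak m|}-\sum_{k\geq0,\,l\geq1}(1+\delta_{k,0})\,\xi_k\xi_l\sum_{\mathfrak m\in\mathbb M_g(2k+1,2l-1)}\mathrm{wt}(\mathfrak m).
\end{equation}
If $g_1=0$, each $\cF_g$ is a power series in $t$ with coefficients polynomial in the couplings.
\end{theorem}

\begin{proof}
Apply the Wick expansion \cite{BIZ,Eynard} to the right side of \eqref{becker}. A vertex contributes $2N=2t/\hbar$, an edge $\hbar/2$, and every face carries $1/\hbar$. A map with $v$ vertices, $e$ edges and $f$ faces thus carries $\hbar^{e-v-f}=\hbar^{2g-2}$. Euler's relation also reads $v+2g-2=\sum_{\text{faces}}(\frac12\deg-1)$. If unmarked faces have degree at least $4$, only finitely many maps occur for given $g$ and $v$.
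\end{proof}

\begin{remark}
This is the free energy part of \cite[Assumption 2.5]{O}, which is the part used there. The expansion of $\cZ$ itself must be understood as the exponential of this one, since the coefficient of $g_2^m$ in $\cZ$ grows like $N^{2m}$.
\end{remark}

\subsection{Arbitrarily Many Punctures}

With more punctures, the two Hermitian models in \eqref{exact} no longer combine as in \eqref{split}. They are, however, exchanged by $\hbar\mapsto-\hbar$. Let $\epsilon\in\{0,1\}$, and take
\[
P=\prod_i(1-a_ix),\qquad Q=x^\epsilon\prod_j(1-b_jx),\qquad R(x)=\sum_{k\geq1}g_kx^k,
\]
where the finitely many inverse positions $a_i,b_j$ are formal variables. For $\epsilon=0$ we use \eqref{mu} on $\mathbb R$ with $V=x^2/2+R$. For $\epsilon=1$ we use it on $(0,\infty)$ with $V=x+R$. These add punctures to the NS model and to the Ramond model, respectively. The functional $\mu$ is defined by termwise integration and division by the unperturbed mass, so it takes values in $\mathbb Q[\hbar^{\pm1}][[g,a,b]]$. Up to this normalization,
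\begin{equation}\label{mu12}
d\mu_1=x^{-\epsilon/2}e^{h-V/\hbar}dx,\qquad d\mu_2=x^{\epsilon/2}e^{-h-V/\hbar}dx,\qquad h=\frac12\log\frac{\prod_i(1-a_ix)}{\prod_j(1-b_jx)} .
\end{equation}

Consider the $N\times N$ ensemble with weight $e^{-x^2/2\hbar}$ if $\epsilon=0$, and with weight $x^\alpha e^{-x/\hbar}$ if $\epsilon=1$. Its Wick expansion is
\begin{equation}\label{wick}
\log\bigl\langle e^{-\Tr R(M)/\hbar}\bigr\rangle=\sum_{g\geq0}\hbar^{2g-2}\,\Phi_g(t,t+\alpha\hbar;R).
\end{equation}
For $\epsilon=0$, $\Phi_g$ counts maps of genus $g$ and does not depend on its second argument. For $\epsilon=1$ it counts bipartite maps, and its first two arguments are the weights of black and white vertices. For integer $\alpha\geq0$ this is Wick's theorem for complex $N\times(N+\alpha)$ matrices \cite{DF}. It extends to all $\alpha>-1$, because the normalized moments are polynomials in $\alpha$, so that for fixed $N$ each coefficient on the left is rational in $\alpha$.

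For a formal perturbation $\varphi(x)$ with $\varphi(0)=0$, define
\begin{equation}\label{T}
T[\varphi]=\sum_{g\geq0}\hbar^{2g-2}\Bigl(\Phi_g\bigl(t,t-\tfrac{\epsilon\hbar}2;R-\hbar\varphi\bigr)+\Phi_g\bigl(t,t+\tfrac{\epsilon\hbar}2;R+\hbar\varphi\bigr)\Bigr).
\end{equation}

\begin{theorem}\label{thm:many}
Let $\ell(x)=\log\frac{1-x/v}{1-x/u}$, expanded in $1/u$ and $1/v$. Then
\begin{equation}\label{many}
\cF=T[h]-\frac2{\hbar^2}\sum_{0\leq k<l}\xi_k\xi_l\,[u^{-1}v^{-1}]\;\frac{u^kv^l}{P(u)Q(v)}\;\frac{e^{T[h+\ell]-T[h]}-1}{u-v},
\end{equation}
where $1/P$ and $1/Q$ are expanded in the $a_i$ and $b_j$. In particular, for any number of punctures, $\cF=\sum_{g\geq0}\hbar^{2g-2}\cF_g$ with $\cF_g$ independent of $N$.
\end{theorem}

\begin{proof}
The equality $\cF^{(0)}=T[h]$ follows from \eqref{exact}, \eqref{mu12} and \eqref{wick}. For the rest we need a standard formula for ratios of characteristic polynomials (see \cite{BDS}):
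\begin{equation}\label{ratio}
\frac{D_N(\nu)}{D_N(\mu_1)}=1+(v-u)Y_1,\qquad\nu=\frac{v-x}{u-x}\,\mu_1,\qquad Y_1=\int\frac{K_1(x,v)}{u-x}\,d\mu_1(x).
\end{equation}
To prove it, index the rows of $D_N(\nu)$ by the polynomials $1$ and $(x-u)x^j$, and those of $D_N(\mu_1)$ by $1$ and $(x-v)x^j$, where $0\leq j\leq N-2$. All rows but the first then agree. By \eqref{repr}, the first row of $D_N(\nu)$ is the $\mu_1$-row of the polynomial $r(y)=\int K_1(x,y)d\nu(x)$. Modulo the other rows, $r$ equals the constant $r(v)$. So the ratio is $r(v)=1+(v-u)Y_1$.

In the same way,
\[
\frac{D_N\bigl(\tfrac{u-x}{v-x}\mu_2\bigr)}{D_N(\mu_2)}=1+(u-v)Y_2,\qquad Y_2=\int\frac{K_2(u,y)}{v-y}\,d\mu_2(y).
\]
Since $e^{\ell}=\frac uv\cdot\frac{v-x}{u-x}$, and the factors $(u/v)^{\pm N}$ cancel, the product of the two ratios is $e^{T[h+\ell]-T[h]}$. Therefore
\[
\frac{e^{T[h+\ell]-T[h]}-1}{u-v}=Y_2-Y_1-(u-v)Y_1Y_2 .
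\]
Multiply by $u^kv^l/(P(u)Q(v))$. For $l\geq1$ this factor is a polynomial in $u,v$ at each order in $a,b$. As $Y_1$ is polynomial in $v$ and $Y_2$ is polynomial in $u$, the first two terms have no $u^{-1}v^{-1}$ coefficient. In the third, taking this coefficient sets $u=x$ and $v=y$ in the numerator of the integrand. The result is $-I_{k,l}$. Since $\cF^{(2)}=2\hbar^{-2}\sum_{k<l}\xi_k\xi_lI_{k,l}$, this proves \eqref{many}.

By \eqref{T}, $T[\varphi]$ is even in $\hbar$ at fixed $t$. Its only negative power of $\hbar$ is the term $2\hbar^{-2}\Phi_0(t,t;R)$, which does not depend on $\varphi$. Hence $T[h+\ell]-T[h]$ and its exponential are power series in $\hbar^2$. The last claim follows from \eqref{many}.
\end{proof}

\section{Recursion on the Double Cover}\label{sec:recursion}

We return to the Ramond model, with $V(x)=x+\sum_{k=2}^dg_kx^k$. By Theorem~\ref{thm:maps} we may write
\begin{equation}\label{Wexp}
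\cW_{n|m}=\sum_{g\geq0}\hbar^{2g-2+n+m}\,\cW_{g,n|m}.
\end{equation}

\subsection{Spectral Curve}

We recall the solution of the Hermitian model with potential $U(\lambda)=V(\lambda^2)$ and 't~Hooft parameter $2t$; see \cite[Chapter 3]{Eynard} or \cite[Section 2.3]{BO}. Let $\gamma^2=t+O(t^2)$ solve
\begin{equation}\label{gamma}
t=\gamma^2+\sum_{k=2}^dk\binom{2k-1}kg_k\gamma^{2k}.
\end{equation}
The spectral curve is
\begin{equation}\label{curve}
\lambda(z)=\gamma(z+z^{-1}),\qquad y_H(z)=-\frac12\sum_{j\geq1}c_j(z^j-z^{-j}),
\end{equation}
where $U'(\lambda(z))=\sum_{j\geq1}c_j(z^j+z^{-j})$. Only odd $j$ occur. Put $\bar q=1/q$ and
\[
\omega_{0,1}=y_H\,d\lambda,\qquad\omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2},\qquad\mathsf K(z,q)=\frac1{4\,\omega_{0,1}(q)}\Bigl(\frac{dz}{z-q}-\frac{dz}{z-\bar q}\Bigr).
\]
With $J=(z_1,\dots,z_n)$, the Eynard--Orantin recursion is
\begin{equation}\label{EO}
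\omega_{g,n+1}(z,J)=\sum_{\pm}\Res_{q=\pm1}\mathsf K(z,q)\Bigl(\omega_{g-1,n+2}(q,\bar q,J)+\sideset{}{^*}\sum\omega_{g_1,n_1+1}(q,J_1)\,\omega_{g_2,n_2+1}(\bar q,J_2)\Bigr).
\end{equation}
The starred sum runs over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, with $n_i=|J_i|$, and omits terms containing $\omega_{0,1}$. We use the following known facts.

\begin{enumerate}
\item[(H1)] In the formal model, $\bigl\langle\prod_{i=1}^n\Tr(\lambda_i-M)^{-1}\bigr\rangle_c=\sum_g\hbar^{2g-2+n}W^H_{g,n}$, and as expansions at $z_i=\infty$,
\begin{equation}\label{WH}
W^H_{g,n}\prod_id\lambda_i=\omega_{g,n}+\delta_{g,0}\Bigl(\delta_{n,1}\,\frac{dU}2-\delta_{n,2}\,\frac{d\lambda_1d\lambda_2}{(\lambda_1-\lambda_2)^2}\Bigr).
\end{equation}
\item[(H2)] For $2g-2+n>0$, in each variable, $\omega_{g,n}$ has poles only at $z=\pm1$ and is odd under $z\mapsto1/z$.
\item[(H3)] If $U$ is real with $U''>0$ on $\mathbb R$, and $t>0$ is fixed, then (H1) holds for the convergent model, as an asymptotic expansion of each joint cumulant of the $\Tr M^k$ as $N\to\infty$. Here $[-2\gamma,2\gamma]$ is the support of the equilibrium measure. See \cite{BG} for the expansion and \cite{BEO} for the recursion.
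\end{enumerate}

The curve \eqref{curve} has the symmetry $\rho:z\mapsto-z$, which changes the signs of $\lambda$ and $y_H$. The quotient carries the functions $x=\lambda^2$ and $y=y_H/\lambda$. In the coordinate $\hat z=(z^2-1)/(z^2+1)$ we have $x=4\gamma^2/(1-\hat z^2)$, which is the parametrization of the Ramond curve in \cite{O}. Its regular ramification point $\hat z=0$ lifts to $z=\pm1$. Its irregular ramification point $\hat z=\infty$ lifts to $z=\pm i$, where neither $\lambda$ nor the quotient map is ramified.

\subsection{Even and Odd Parts}

Let $\pi^\pm=\frac12(1\pm\rho^*)$ act on one variable of a multidifferential, and let $\pi^+_J$ be the product of the $\pi^+$ over the variables in $J$. Define
\[
\we_{g,n}(J)=\pi^+_J\,\omega_{g,n}(J),\qquad\wo_{g,n}(J|z,\tilde z)=\pi^+_J\pi^-_z\pi^-_{\tilde z}\,\omega_{g,n+2}(J,z,\tilde z),
\]
and $\mathsf K^\pm(z,q)=\mathsf K(z,q)\pm\mathsf K(-z,q)$. The recursion closes on these two families.

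\begin{proposition}\label{prop:split}
For $2g+n\geq2$ and $2g+n\geq1$ respectively,
\begin{align}
\we_{g,n+1}(z,J)=\Res_{q=1}\mathsf K^+(z,q)\Bigl(&\we_{g-1,n+2}(q,\bar q,J)+\wo_{g-1,n}(J|q,\bar q)\nonumber\\
&+\sideset{}{^*}\sum\we_{g_1,n_1+1}(q,J_1)\,\we_{g_2,n_2+1}(\bar q,J_2)\Bigr),\label{Re}\\
\wo_{g,n}(J|z,\tilde z)=2\Res_{q=1}\mathsf K^-(z,q)\Bigl(&\wo_{g-1,n+1}(\bar q,J|q,\tilde z)\nonumber\\
&+\sideset{}{^*}\sum\we_{g_1,n_1+1}(\bar q,J_1)\,\wo_{g_2,n_2}(J_2|q,\tilde z)\Bigr).\label{Ro}
\end{align}
\end{proposition}

\begin{proof}
The objects $\omega_{0,1}$, $\omega_{0,2}$ and $\mathsf K$ are invariant when $\rho$ acts on all their variables at once. By \eqref{EO}, so is every $\omega_{g,n}$. Hence a component that is odd in an odd number of variables, and even in the others, vanishes.

Apply $\pi^+_J$ to \eqref{EO}. The left side becomes $\we_{g,n+1}$. In the first term on the right, the variables $q,\bar q$ are both even or both odd. In the products they are both even. This gives the bracket in \eqref{Re}, which is even under $q\mapsto-q$. Since $\mathsf K(z,-q)=\mathsf K(-z,q)$, the two residues combine into one with kernel $\mathsf K^+$.

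Now apply $\pi^+_J\pi^-_{\tilde z}$ to the recursion for $\omega_{g,n+2}(z,\tilde z,J)$. Exactly one of $q,\bar q$ is odd, so the bracket is odd under $q\mapsto-q$ and the kernel becomes $\mathsf K^-$. The two choices of the odd variable contribute equally, because $\mathsf K(z,\bar q)=\mathsf K(z,q)$.
\end{proof}

\begin{remark}
In the normalization $2^{n-1}\we_{g,n}$ and $2^{n+1}\wo_{g,n}$, equations \eqref{Re} and \eqref{Ro} are the two $\xi$-independent recursions of \cite{O}, in the form written in Section~6 of that paper. The supersymmetric correction found there is the term $\wo_{g-1,n}$. In genus one, the poles of $\we_{0,2}(q,\bar q)$ and $\wo_{0,0}(|q,\bar q)$ at $q=\pm i$ cancel because their sum is $\omega_{0,2}(q,\bar q)$.
\end{remark}

\subsection{Solution of the Ramond Model}

We can now collect the results.

\begin{theorem}\label{thm:main}
The correlation functions of the formal Ramond model have the expansion \eqref{Wexp}, and are all determined by the Eynard--Orantin recursion on the curve \eqref{curve}. More precisely, let $x_i=\lambda(z_i)^2$, $X=\lambda(z)^2$ and $Y=\lambda(\tilde z)^2$.
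\begin{enumerate}
\item For $2g-2+n>0$ and $2g+n>0$ respectively,
\begin{align}
\cW^{(0)}_{g,n|0}(J|)\prod_idx_i&=2^n\,\we_{g,n}(J),\label{M1}\\
\cW^{(0)}_{g,n|2}(J|X,Y)\,dX\,dY\prod_idx_i&=2^{n+2}\,\frac{X-Y}{\lambda(z)\lambda(\tilde z)}\,\wo_{g,n}(J|z,\tilde z).\label{M2}
\end{align}
In the remaining cases the same formulas hold with $\omega_{0,1}$ and $\omega_{0,2}$ corrected as in \eqref{WH}.
\item The Grassmann-valued correlation functions are
\begin{align*}
\cW^{(1)}_{g,n|1}(J|X)&=[Y^{-1}]\,(\Psi(Y)+\xi_0)\,\cW^{(0)}_{g,n|2}(J|X,Y),\\
\cW^{(2)}_{g,n|0}(J|)&=-\tfrac12\,[X^{-1}]\,(\Psi(X)+\xi_0)\,\cW^{(1)}_{g,n|1}(J|X).
\end{align*}
\item In the ranges stated in \textup{(1)}, the differentials \eqref{M1} and \eqref{M2} descend to the Ramond curve and have no pole at its irregular ramification point.
\item If $V$ is real and $V(\lambda^2)$ has positive second derivative on $\mathbb R$, then for every $t>0$ the same statements hold for the convergent Ramond integral. In that case \eqref{Wexp} is an asymptotic expansion of each coefficient of $\cW_{n|m}$ as $N\to\infty$.
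\end{enumerate}
\end{theorem}

\begin{proof}
The involution $\rho$ fixes $z=\infty$ and acts there by $\lambda\mapsto-\lambda$. With $x=\lambda^2$,
\[
2\pi^+\Tr\frac{d\lambda}{\lambda-M}=\mathsf E(x)\,dx,\qquad2\pi^-\Tr\frac{d\lambda}{\lambda-M}=\mathsf O(x)\,\frac{dx}\lambda .
\]
Parts (1) and (2) now follow from Proposition~\ref{prop:corr} and (H1) by comparing powers of $\hbar$.

The right sides of \eqref{M1} and \eqref{M2} are $\rho$-invariant in each variable, so they descend. For (3) it is enough to show that they are regular at $\pm i$. By (H2), both $\we$ and $\wo$ are regular there, which leaves only the simple poles of $1/\lambda(z)$ and $1/\lambda(\tilde z)$. As a one-form in $z$, $\wo$ is odd under both $z\mapsto-z$ and $z\mapsto1/z$, so it is invariant under $z\mapsto-1/z$. This involution fixes $\pm i$ with derivative $-1$. Hence $\wo$ vanishes at $z=\pm i$, which cancels the pole. The same holds for $\tilde z$.

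For (4), Proposition~\ref{prop:corr} applies to convergent integrals. It expresses each coefficient of $\cW_{n|m}$ as a finite linear combination of Hermitian cumulants. We may therefore use (H3) in place of (H1).
\end{proof}

\begin{remark}
The ordinary recursion also solves the models of Theorem~\ref{thm:many} with $\epsilon=0$ and $V=x^2/2+\sum_{k=3}^dg_kx^k$. Taylor expansion of \eqref{T} gives
\[
T[\varphi]=T[0]+2\sum_{g\geq0,\,k\geq1}\frac{\hbar^{2g-2+2k}}{(2k)!}\,[x_1^{-1}\cdots x_{2k}^{-1}]\;\varphi(x_1)\cdots\varphi(x_{2k})\,W_{g,2k}(x_1,\dots,x_{2k}),
\]
where the $W_{g,n}$ belong to the $N\times N$ Hermitian model with potential $V$. By \eqref{many}, the dependence on the punctures and on the $\xi_l$ is thus given by residues of Eynard--Orantin differentials, on a curve that does not depend on either.
\end{remark}

\section{Discussion and Future Work}\label{sec:discussion}

The Ramond model is as closely tied to Hermitian matrices as the NS model. Its bosonic observables are the even traces of a $2N\times2N$ matrix, and a pair of fermionic observables is a pair of odd traces. We close with some questions that our methods leave open.

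\begin{description}
\item[Several Cuts] Theorem~\ref{thm:exact} holds for $\mu=\sum_ic_i\mu^{(i)}$, where the $\mu^{(i)}$ live on different contours. Fixing the filling fractions means extracting a monomial in the $c_i$ from $\cZ$, and this need not preserve the exponential form of \eqref{exact}.
\begin{itemize}
\item \textit{Does the super topological recursion of \cite{BO2} or \cite{AKOO} describe the models with fixed filling fractions?}
\end{itemize}

\item[Critical Points] Formula \eqref{becker} is exact, so it remains valid in double scaling limits. The transition at which two cuts of the even Hermitian model merge at $\lambda=0$ corresponds to the eigenvalues $x_i$ reaching the Ramond puncture.
\begin{itemize}
\item \textit{Which two-dimensional supergravity, with which fermionic operators, arises in this limit?}
\end{itemize}

\item[The $\beta$-Deformation] Lemma~\ref{lem:gauss} uses the fact that the Vandermonde determinant appears to the first power, and our argument does not extend to $\Delta(x,\theta)^\beta$.
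\begin{itemize}
\item \textit{Can the deformed models be expressed through pairs of ordinary $\beta$-ensembles?}
\end{itemize}
\end{description}

\appendix

\section{Derivation of \eqref{ward}}\label{sec:ward}

Assume that the contour ends at zeros of $\Pi$, or at infinity in directions where $e^{-V/\hbar}$ decays exponentially. For formal models the argument applies term by term. Write $f_i=f(x_i)$, $\Pi_i=\Pi(x_i)$, $s_{ij}=s(x_i,x_j)$, and
\[
\mathcal D_i=f_i(\partial_{\theta_i}-\Pi_i\theta_i\partial_{x_i}),\qquad E_{ij}=x_i-x_j-s_{ij}\theta_i\theta_j,\qquad\Xi=\Delta(x,\theta)\,e^{-\frac1\hbar\sum_i(V(x_i)+\Psi(x_i)\theta_i)} .
\]
Since $E_{ij}\theta_i=(x_i-x_j)\theta_i$, and likewise for $\theta_j$,
\[
(\mathcal D_i+\mathcal D_j)E_{ij}=\theta_i(f_js_{ij}-f_i\Pi_i)-\theta_j(f_is_{ij}-f_j\Pi_j)=E_{ij}\bigl(\theta_ir_f(x_i,x_j)+\theta_jr_f(x_j,x_i)\bigr).
\]
It follows that
\[
\sum_i\mathcal D_i\,\Xi=\Xi\,\Bigl(\sum_{i\neq j}\theta_ir_f(x_i,x_j)+\frac1\hbar\sum_if_i\bigl(\Pi_iV'(x_i)\theta_i+\Psi(x_i)\bigr)\Bigr).
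\]
On the diagonal, $s(x,x)=\Pi(x)$ and $r_f(x,x)=-f'\Pi-\frac12f\Pi'$. With $\varpi=\prod_j\Pi_j^{-1/2}$ we therefore have
\[
\partial_{\theta_i}(f_i\,\varpi\,\Xi)-\partial_{x_i}(f_i\Pi_i\theta_i\,\varpi\,\Xi)=\varpi\,\bigl(\mathcal D_i\,\Xi+\theta_ir_f(x_i,x_i)\,\Xi\bigr).
\]
The left side integrates to zero. Summing over $i$ gives \eqref{ward}.

\end{document}
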